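# A short proof of Kerr's theorems on exterior products of zero-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr gave criteria for an exterior product of zero-cycles to be nonzero, with nonzero higher cycle class or higher Abel–Jacobi class. We deduce them, at full strength, from Fubini's theorem and the fact that a tensor product of nonzero linear maps is nonzero. We also prove directly, by the $dd^c$-lemma, that the resulting invariant detects nonzero classes in the Chow group.

## 1. Introduction

Varieties are smooth and projective over $k=\overline{\mathbb Q}\subset\mathbb C$, and connected unless stated otherwise. Cycles, Chow groups, chains and cohomology have rational coefficients. We omit Tate twists and Künneth signs.

Let $K\subset\mathbb C$ be finitely generated over $k$, and choose $S$ with $k(S)=K$. A *spread* of $z\in CH_0(X_K)$ is a cycle of dimension $\dim S$ on $S\times X$ with generic fibre $z$. Using spreads, Lewis [L] defined a filtration $\mathcal L^\bullet$ on $CH_0(X_K)$. Kerr [K1, K2] studied its higher cycle classes $cl^i$ and higher Abel–Jacobi classes $AJ^i$. The latter have successive quotients $AJ^i(z)^{tr}$ and $\overline{AJ^i(z)^{tr}}$, whose formulas are recalled in §4. GHC denotes the generalized Hodge conjecture.

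**Theorem 1 (Kerr [K1]).** *Let $K_1,K_2\subset\mathbb C$ be finitely generated over $k$, with compositum $K$, and suppose $\operatorname{trdeg}K=\operatorname{trdeg}K_1+\operatorname{trdeg}K_2$. Let*
$$z_1\in\mathcal L^aCH_0(Y_{1,K_1}),\qquad z_2\in\mathcal L^bCH_0(Y_{2,K_2}).$$
*Then $z=z_1\times z_2$ lies in $\mathcal L^{a+b}CH_0((Y_1\times Y_2)_K)$, and $z\ne0$ in each of the following cases.*

**(A)** *Suppose that $\operatorname{trdeg}K_1=a$ and that a spread of $z_1$ induces a nonzero map on holomorphic $a$-forms. Suppose that $K_2=k$, $b=1$, and $z_2$ has nontorsion Albanese class. Then $AJ^a(z)^{tr}\ne0$.*

**(B)** *Assume GHC, $cl^a(z_1)\ne0$ and $cl^b(z_2)\ne0$. Then $cl^{a+b}(z)\ne0$.*

**(C)** *Assume GHC, $cl^a(z_1)\ne0$, $\overline{AJ^{b-1}(z_2)^{tr}}\ne0$, and $cl^i(z_2)=0$ for $b\le i\le\dim Y_2$. Then $AJ^{a+b-1}(z)^{tr}\ne0$.*

Case (A) is Theorem 1′ of [K1]. Cases (B) and (C) form Theorem 2′.

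**Previous work.** Rosenschon and Saito [RS], refining an argument of Nori, proved nonvanishing for products whose factors are detected in the first two graded pieces of the filtration. For products of curves, Kerr gave a simple proof in [K2, §15]. Kerr and Lewis [KL, §6] treat exterior products of higher Chow cycles.

The only proof of Theorem 1 that I know is the one in [K1]. It has three main parts:

- a formalism of "relative dual pairs", with a two-case "fundamental lemma" on quotients of Jacobians;
- computations in bases of intersections of Hodge substructures, one for (A) and one for (C);
- for (C), a reduction to minimal transcendence degree, using an affine Lefschetz theorem, functoriality of coniveau and a result of M. Saito.

**What is new.** The proof below dispenses with all three parts. We forget the complex structure on the Jacobian of a Hodge structure $H$, so that it is simply $H\otimes\mathbb R/\mathbb Q$. We also prove the stronger conclusion that the *barred* invariant of the product is nonzero. Hypothesis and conclusion then have the same form, and passing from one to the other amounts to taking the preimage of a Hodge substructure. This handles (A) and (C) together, in any transcendence degree.

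The proof occupies §§2–4. Two independent complements follow. Section 5 obtains $z\neq0$ without appealing to the construction of the invariants in [L, K2]. Section 6 shows that (C) needs GHC only for the first factor, and is unconditional for $a\le2$.

**Credit.** From [K1] I keep the product bounding chain, the idea of looking at extreme Hodge components, and the two standard uses of GHC in §4. The description of $SF_h$ in Lemma 4 is also noted there. All of these are proved below. The real form of the Abel–Jacobi map is classical; see for example Harris [H].

## 2. A lemma of linear algebra

Let $A$ and $B$ be rational Hodge structures of weights $m$ and $i$, with Hodge types $(p,q)$ satisfying $p,q\ge0$. Put $H=\operatorname{Hom}_{\mathbb Q}(A,B)$. The *corner* of $u\in H$ is the composite
$$u^\flat:\ A^{m,0}\hookrightarrow A_{\mathbb C}\xrightarrow{\ u\ }B_{\mathbb C}\twoheadrightarrow B^{i,0}.$$
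Since $(A\otimes A')^{m+m',0}=A^{m,0}\otimes A'^{\,m',0}$, and likewise for $B$, we have
$$(v\otimes u)^\flat=v^\flat\otimes u^\flat.\tag{1}$$

Let $H^\circ\subset H$ be the largest Hodge substructure on which $\flat$ vanishes, that is, the sum of all such substructures. Let $\mathbb T$ be the $\mathbb Q$-vector space $\mathbb R/\mathbb Q$. Call $e\in H\otimes\mathbb T$ **visible** if $e\notin H^\circ\otimes\mathbb T$.

**Lemma 2.**

(a) *Let $f:H\to H'$ be a morphism of Hodge structures between two such spaces. Suppose that $f(u)^\flat=0$ implies $u^\flat=0$. Then $f\otimes1$ takes visible elements to visible elements.*

(b) *If $A$ and $B$ are direct sums of Hodge structures and one matrix block of $e$ is visible, then $e$ is visible.*

*Proof.* (a) The preimage $f^{-1}(H'^\circ)$ is a Hodge substructure killed by $\flat$, so it lies in $H^\circ$. Tensoring over $\mathbb Q$ with $\mathbb T$ is exact, so it commutes with preimages.

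(b) Projection onto a block $H''$ is a morphism of Hodge structures commuting with $\flat$. So it maps $H^\circ$ into $H''^\circ$. ∎

## 3. Products of families

A *family* on $X$ over $S$ is a cycle $Z$ of dimension $s=\dim S$ on $S\times X$. The Künneth formula and Poincaré duality on $S$ give
$$H_{2s+r}(S\times X)=\bigoplus_i\operatorname{Hom}\big(H^{i+r}(X),H^i(S)\big).$$
Here a map $u$ corresponds to the functional $\alpha\wedge\beta\mapsto\int_S\alpha\wedge u(\beta)$. Taking $r=0$, the class $[Z]$ has components
$$c_i(Z):H^i(X)\to H^i(S).$$
They are morphisms of Hodge structures, and $c_i(Z)^\flat$ is the map induced by $Z$ on holomorphic $i$-forms.

For a Hodge structure $H$ of weight $2n-1$ we have $H_{\mathbb C}=F^n\oplus\overline{F^n}$. Hence $H_{\mathbb R}\to H_{\mathbb C}/F^n$ is bijective, and the Jacobian is, functorially in $H$,
$$J(H):=H_{\mathbb C}/(F^n+H)=H\otimes\mathbb T.\tag{2}$$

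Suppose that $Z$ is null-homologous, say $Z=\partial\Gamma$. Fix a Kähler metric on $S\times X$. The functional $\theta\mapsto\int_\Gamma\theta$ on harmonic $(2s+1)$-forms is real, and on $F^{s+1}$ it is the functional defining Griffiths' Abel–Jacobi class. So under (2) it represents $AJ(Z)\in H_{2s+1}(S\times X)\otimes\mathbb T$. Denote the components of $AJ(Z)$ by
$$e_i(Z)\in\operatorname{Hom}\big(H^{i+1}(X),H^i(S)\big)\otimes\mathbb T.$$

**Example.** If $S$ is a point, then $e_0(Z)$ is the Albanese class in $H_1(X)\otimes\mathbb T=\operatorname{Alb}(X)(\mathbb C)\otimes\mathbb Q$. A rational functional on $H^1(X)$ that kills $H^{1,0}$ also kills $H^{0,1}$, so $H^\circ=0$. Thus $e_0(Z)$ is visible exactly when the Albanese class is nontorsion.

**Theorem 3.** *Let $V$ be a family on $Y_1$ over $S_1$ with $c_a(V)^\flat\ne0$. Let $W$ be a family on $Y_2$ over $S_2$. Regard $V\times W$ as a family on $Y_1\times Y_2$ over $S_1\times S_2$.*

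(i) *If $c_j(W)^\flat\ne0$, then $c_{a+j}(V\times W)^\flat\ne0$.*

(ii) *If $W$ is null-homologous and $e_j(W)$ is visible, then $V\times W$ is null-homologous and $e_{a+j}(V\times W)$ is visible.*

*Proof.* Put $v=c_a(V)$.

(i) One Künneth block of $c_{a+j}(V\times W)$ is $v\otimes c_j(W)$. Its corner is nonzero by (1).

(ii) If $W=\partial\Gamma$, then $V\times W=\partial(V\times\Gamma)$. For a product metric, the harmonic forms are spanned by products $\theta_1\wedge\theta_2$ of harmonic forms on $S_1\times Y_1$ and $S_2\times Y_2$. By Fubini's theorem,
$$\int_{V\times\Gamma}\theta_1\wedge\theta_2=\int_V\theta_1\int_\Gamma\theta_2 .$$
Thus $AJ(V\times W)=[V]\otimes AJ(W)$, and one Künneth block of $e_{a+j}(V\times W)$ is $v\otimes e_j(W)$.

The map $f(u)=v\otimes u$ is a morphism of Hodge structures, because $v$ is a Hodge class. By (1) and $v^\flat\ne0$, the equation $f(u)^\flat=0$ implies $u^\flat=0$. So the block is visible by Lemma 2(a), and $e_{a+j}(V\times W)$ is visible by Lemma 2(b). ∎

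## 4. Proof of Theorem 1

It remains to translate Theorem 3 into the notation of Theorem 1.

### The objects in the statement

Let $Z$ be a spread of $z\in CH_0(X_K)$, and put $d=\dim X$. The following is all we use about the filtration and its invariants; see [L], [K2, §§3–4] and [K1, §2.4].

**The filtration.** The subgroup $\mathcal L^1CH_0$ consists of the classes of degree zero. Lewis's filtration is defined in every codimension, is preserved by pull-backs and field extensions, and satisfies $\mathcal L^a\cdot\mathcal L^b\subset\mathcal L^{a+b}$.

**The cycle classes.** Let $N^1H^i(S)$ be the space of classes vanishing on some dense Zariski open subset. By [D, 8.2.8] it is the image of a Gysin map $\iota_*$. Here $\iota:D\to S$ is the resolution, possibly disconnected, of a sufficiently large divisor. In particular $N^1H^i(S)$ is a Hodge substructure with no $(i,0)$ part. The class $cl^i(z)$ is the composite
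$$H^i(X)\xrightarrow{c_i(Z)}H^i(S)\to H^i(S)/N^1.$$
It vanishes when $z\in\mathcal L^{i+1}$.

**The Abel–Jacobi classes.** Put
$$H=\operatorname{Hom}(H^{i+1}(X),H^i(S))=H^i(S)\otimes H^{2d-i-1}(X).$$
Write $F_h^p$ for the largest Hodge substructure contained in $F^p$, and set
$$G=N^1H^i(S)\otimes H^{2d-i-1}(X)+H^i(S)\otimes F_h^{d-i}H^{2d-i-1}(X).$$
Let $SF_h\subset H$ be the largest Hodge substructure contained in
$$\Sigma=F^1\otimes F^{d-i}+\overline{F^1}\otimes\overline{F^{d-i}}.$$
If $z\in\mathcal L^{i+1}$ and $Z$ is null-homologous, then $AJ^i(z)^{tr}$ and $\overline{AJ^i(z)^{tr}}$ are the images of $e_i(Z)$ in $J(H/G)$ and $J(H/SF_h)$ respectively.

**Lemma 4.** *We have $G\subset H^\circ=SF_h$. Hence, for $z$ and $Z$ as just described, $\overline{AJ^i(z)^{tr}}\ne0$ if and only if $e_i(Z)$ is visible, and in that case $AJ^i(z)^{tr}\ne0$.*

*Proof.* The corner is the projection onto
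$$C=H^{i,0}(S)\otimes H^{d-i-1,d}(X).$$
It kills both terms of $G$, so $G\subset H^\circ$.

A nonzero summand $H^{p,q}(S)\otimes H^{r,t}(X)$ of $H_{\mathbb C}$ lies outside $\Sigma$ exactly when
$$(p=0\text{ or }t=d)\quad\text{and}\quad(q=0\text{ or }r=d).$$
Now $r=t=d$ is impossible. Also $p=q=0$ forces $i=0$, and then $r=d$ or $t=d$. So the summands outside $\Sigma$ are just $C$ and $\overline C$. A Hodge substructure is stable under conjugation, so it lies in $\Sigma$ if and only if $\flat$ kills it. The last assertion follows from (2). ∎

The analogue for cycle classes is
$$c_i(Z)^\flat\ne0\ \Longrightarrow\ cl^i(z)\ne0,\qquad\text{and conversely under GHC.}\tag{3}$$
The implication holds because $N^1$ has no $(i,0)$ part. For the converse, suppose $c_i(Z)^\flat=0$. The image of $c_i(Z)$ is then a Hodge substructure with no $(i,0)$ or $(0,i)$ part, and GHC says that it lies in $N^1$.

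### The proof

We have $z=\mathrm{pr}_1^*z_1\cdot\mathrm{pr}_2^*z_2\in\mathcal L^{a+b}$. Choose spreads $V$ of $z_1$ over $S_1$ and $W$ of $z_2$ over $S_2$. The inclusions $K_1,K_2\subset\mathbb C$ define a point of $S_1\times S_2$ with residue field $K$. It is the generic point, since $\operatorname{trdeg}K=\dim(S_1\times S_2)$. So $V\times W$ is a spread of $z$.

In every case $c_a(V)^\flat\ne0$: by hypothesis in (A), and by (3) in (B) and (C).

**Case (A).** Here $S_2$ is a point, and $e_0(W)$ is visible by the Example. Apply Theorem 3(ii) and Lemma 4.

**Case (B).** By (3), $c_b(W)^\flat\ne0$. Apply Theorem 3(i), and then (3) again.

**Case (C).** We first make $W$ null-homologous. Every $c_i(W)$ has image in $N^1$. For $i\le\dim Y_2$ this follows from the hypotheses. For $i>\dim Y_2$, hard Lefschetz shows that every class in $H^i(Y_2)$ is divisible by the hyperplane class $h$. The cycle $W\cdot h$ has dimension less than $\dim S_2$, so it lies over a divisor of $S_2$, which gives the claim.

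Thus $[W]$ is in the image of $(\iota\times1)_*$ for some $\iota:D\to S_2$ as above. Polarizable Hodge structures are semisimple, so $[W]=(\iota\times1)_*\xi$ for a Hodge class $\xi$ on $D\times Y_2$. By the Hodge conjecture, which is part of GHC, $\xi=[W']$ for a cycle $W'$. We may take $W'$ over $k$, since every component of a Chow variety has a $k$-point. Replace $W$ by the null-homologous spread $W-(\iota\times1)_*W'$.

By Lemma 4, $e_{b-1}(W)$ is now visible. Apply Theorem 3(ii), and then Lemma 4 again.

In each case an invariant of $z$ is nonzero, so $z\ne0$. ∎

In (A) and (C) we have shown that even the barred invariant of $z$ is nonzero. The assumption $\operatorname{trdeg}K_1=a$ in (A) was not used. Theorem 3(ii) and Lemma 4 also contain the unconditional Proposition of [K1, §4].

**Enlarging the field.** Kerr also views the invariants in the direct limit over $K$. This changes nothing. Enlarging $K$ means pulling back along a dominant morphism $\pi:S'\to S$. The map $\pi^*$ is injective on $H^i(S)/N^1$, by taking the trace along a general multisection. So hypotheses made in the limit hold over $K_1$ and $K_2$. Moreover $(\pi^*\circ u)^\flat=\pi^*\circ u^\flat$, and $\pi^*$ is injective on holomorphic forms. So nonzero corners stay nonzero, and visible classes stay visible by Lemma 2(a). The conclusions therefore hold in the limit.

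## 5. Nonvanishing in the Chow group, directly

The final step "$z\ne0$" used, as in [K1], that the invariants in the statement are well defined on Chow groups. In [L, K2] this comes from absolute Hodge cohomology of open varieties. Here is an elementary substitute. The first assertion is the familiar argument of Bloch and Srinivas [BS]. For related membrane integrals, see [GG] and [K2, §11].

**Proposition 5.** *Let $Z$ be a family on $X$ over $S$ whose generic fibre is zero in $CH_0(X_{k(S)})$. Then every $c_i(Z)^\flat$ is zero. If $Z$ is null-homologous, then no $e_i(Z)$ is visible.*

*Proof.* The classes $[Z]$ and $AJ(Z)$ depend only on the rational equivalence class of $Z$. By the localization sequence, we may assume that $Z$ lies over a divisor of $S$. Let $\iota:D\to S$ resolve that divisor. Since coefficients are rational, $Z=(\iota\times1)_*Z'$ for an $s$-dimensional cycle $Z'$ on $D\times X$. Consider the graded Hodge substructures
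$$A=\ker\big(\iota^*:H^*(S)\to H^*(D)\big),\qquad B=\ker\big(Z'^*:H^*(X)\to H^{*-2}(D)\big).$$
Since $\dim D<s$ and $Z'^*$ has type $(-1,-1)$, we have
$$H^{*,s}(S)\subset A_{\mathbb C},\qquad H^{*,0}(X)\subset B_{\mathbb C}.\tag{4}$$
As $c_i(Z)=\iota_*Z'^*$, the first assertion follows.

Now let $Z$ be null-homologous. We regard piecewise smooth chains as currents. By the Künneth formula,
$$Z'=\sum_\nu\sigma_\nu\times\tau_\nu+\partial\Gamma'$$
with topological cycles $\sigma_\nu$ in $D$ and $\tau_\nu$ in $X$. Use as few terms as possible. Then the $[\sigma_\nu]$ are linearly independent, so $\int_{\tau_\nu}\beta=0$ for all $\beta\in B$. The $[\tau_\nu]$ are also independent, so $[Z]=0$ gives $\iota_*\sigma_\nu=\partial\gamma_\nu$ for chains $\gamma_\nu$ in $S$. Hence $Z$ is the boundary of
$$\Gamma=(\iota\times1)_*\Gamma'+\sum_\nu\gamma_\nu\times\tau_\nu .$$

Give $S\times X$ a product Kähler metric. Let $\alpha$ and $\beta$ be harmonic forms of degrees $2s-i$ and $i+1$, with classes in $A$ and $B$. The form $\iota^*\alpha$ is exact and $d^c$-closed, so $\iota^*\alpha=dd^c\varphi$ by the $dd^c$-lemma. Apply Stokes' theorem. Every term involving some $\tau_\nu$ has the factor $\int_{\tau_\nu}\beta=0$, so
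$$\int_\Gamma\alpha\wedge\beta=\int_{\Gamma'}d(d^c\varphi\wedge\beta)=\int_{Z'}d^c\varphi\wedge\beta=\int_{Z'}d^c(\varphi\wedge\beta)=0 .$$
The last equality holds because integration over an algebraic cycle is a closed current of pure type, hence $d^c$-closed.

Therefore $e_i(Z)\in M\otimes\mathbb T$, where $M\subset\operatorname{Hom}(H^{i+1}(X),H^i(S))$ is the Hodge substructure annihilating $A^{2s-i}\otimes B^{i+1}$. Let $u\in M$ and $\omega\in H^{i+1,0}(X)$. By (4), $u(\omega)$ is orthogonal to $H^{s-i,s}(S)$, so its $(i,0)$ part is zero. Thus $\flat$ kills $M$, and $e_i(Z)$ is not visible. ∎

Theorem 3 and Proposition 5 hold, with the same proofs, over any algebraically closed subfield $k\subset\mathbb C$. Together they prove $z\ne0$ in case (A) using only classical Hodge theory on compact Kähler manifolds.

## 6. GHC is needed only for the first factor in (C)

**Proposition 6.** *In case (C), GHC may be replaced by the assumption $c_a(V)^\flat\ne0$. In particular, (C) is unconditional for $a\le2$.*

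*Proof.* Here we use the construction of the invariants in [K2, §§3–4]. They are the Leray graded pieces of a class $\Psi(z)$. This class is the restriction of the Deligne class $c_{\mathcal D}(Z)$ to the absolute Hodge cohomology of $U\times X$, in the limit over dense open $U\subset S$. Accordingly, the formulas of §4 hold with $AJ(Z)$ replaced by any element of the intermediate Jacobian of $S\times X$ that restricts to $\Psi(z)$.

Once $c_a(V)^\flat\ne0$ is known, the proof of (C) uses GHC only to make $\xi$ algebraic. Instead, lift $\xi$ to a Deligne cohomology class $\delta$, which is possible for every Hodge class. Then
$$e=c_{\mathcal D}(W)-(\iota\times1)_*\delta$$
has zero cohomology class, so it lies in the intermediate Jacobian. It restricts to $\Psi(z_2)$, since the second term is supported over a divisor. By the product structure of Deligne cohomology [EV, §7], the class $c_{\mathcal D}(V)\times e$ equals $[V]\otimes e$ and restricts to $\Psi(z)$. The component $e_{b-1}$ is visible by Lemma 4. The last paragraph of the proof of Theorem 3 shows that $([V]\otimes e)_{a+b-1}$ is visible, and Lemma 4 concludes.

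For $a\le2$, the converse in (3) holds unconditionally. A Hodge substructure of $H^a(S_1)$ with no $(a,0)$ part is zero if $a\le1$. If $a=2$, it is spanned by divisor classes, by the Lefschetz $(1,1)$ theorem. ∎

## References

[BS] S. Bloch and V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983).

[D] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).

[EV] H. Esnault and E. Viehweg, *Deligne–Beilinson cohomology*, in *Beilinson's Conjectures on Special Values of L-Functions*, Academic Press, 1988.

[GG] M. Green and P. Griffiths, *Hodge-theoretic invariants for algebraic cycles*, Int. Math. Res. Not. (2003).

[H] B. Harris, *Harmonic volumes*, Acta Math. 150 (1983).

[K1] M. Kerr, *Exterior products of zero-cycles*, arXiv:math/0504085.

[K2] M. Kerr, *Higher Abel–Jacobi maps for 0-cycles*, arXiv:math/0504086.

[KL] M. Kerr and J. D. Lewis, *The Abel–Jacobi map for higher Chow groups, II*, Invent. Math. 170 (2007); arXiv:math/0611333.

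[L] J. D. Lewis, *A filtration on the Chow groups of a complex projective variety*, Compositio Math. 128 (2001).

[RS] A. Rosenschon and M. Saito, *Cycle map for strictly decomposable cycles*, Amer. J. Math. 125 (2003); arXiv:math/0104079.
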